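\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb, amsmath, enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\subs}[1]{\par\medskip\noindent\refstepcounter{theorem}\textbf{\thetheorem. #1}\ }

\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\enmo}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
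\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\HH}{H}

\numberwithin{equation}{section}
\title[Twisted theta divisors of arbitrary curves]{Local structure of twisted theta divisors and related loci of arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a generic curve, the theta function of a generic vector bundle of rank $r\ge 2$ is known to agree at every point with its lowest order term in suitable local coordinates. We show that this holds for all curves of genus $g$ if and only if $g\le 4r-2$. For an individual curve of gonality $\gamma$, with $g\le r^2-2$ or $g\ge 4\gamma^2-2$, it holds if and only if $g\le 2r\gamma+1-\delta$, where $\delta$ is an explicit invariant of the pencils of degree $\gamma$. For twisted Brill-Noether loci of all degrees, the corresponding threshold involves the whole gonality sequence. The main step is a bound, valid on every curve, for the codimension of the locus of stable bundles with non-injective Petri map.
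\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This work starts from a theorem of Budur \cite{Bu}: a twisted Brill-Noether locus of a curve is \'etale locally a generic determinantal variety wherever the Petri map is injective. This determines its log resolutions, Whitney stratifications, and many singularity invariants. The cases in \cite{Bu} where the hypothesis holds at every point require the curve to be generic. Here we let the curve be arbitrary and ask when a generic twist is enough. The answer depends on the rank of the twist, and for theta divisors we find it exactly in a large range.

Let $C$ be a smooth complex projective curve of genus $g\ge 2$, and let $\cM_{n,d}$ be the moduli space of stable bundles of rank $n$ and degree $d$ on $C$. A vector bundle $F$ defines closed subschemes
$$
\cV_k(F):=\{E\in\cM_{n,d}\mid h^0(E\otimes F)\ge k\}
$$
and Petri maps
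$$
\pi_{E,F}:\HH^0(E\otimes F)\otimes \HH^0(E^\vee\otimes F^\vee\otimes\omega_C)\to \HH^0(E\otimes E^\vee\otimes\omega_C).
$$
Put $\pi_E=\pi_{E,\cO_C}$, $l=h^0(E\otimes F)$, and $l'=h^1(E\otimes F)$. We say that $\cV_\bullet(F)$ is {\it generic determinantal at} $E$ if there is an $l'\times l$ matrix whose entries are part of a system of \'etale local coordinates at $E$ and whose minors of size $l-k+1$ define $\cV_k(F)$ for all $1\le k\le l$. Each $\cV_k(F)$ is then \'etale locally isomorphic with its tangent cone at $E$.

\begin{theorem}[{\cite[Thm. 1.4]{Bu}}]\label{thmBu}
If $\pi_{E,F}$ is injective, then $\cV_\bullet(F)$ is generic determinantal at $E$.
\end{theorem}

For $n=1$ and $C$ generic, this applies at every point if $F=\cO_C$, by Gieseker \cite{Gi}, or if $F$ is generic, by Teixidor i Bigas \cite{Te}.

We begin with theta divisors. For a generic $F$ of rank $r$ and degree $0$, let
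$$
\Theta_F:=\cV_1(F)\subset\pic^{g-1}(C).
$$
Let $\gamma$ be the gonality of $C$, and define
$$
\delta:=\max_S\Bigl(\dim S+\min_{A\in S}h^0(A^2)\Bigr),
$$
where $S$ runs over the irreducible closed subsets of $W^1_\gamma$. The tangent space to $W^1_\gamma$ at $A$ has dimension $h^0(A^2)-3$. Thus $\delta\ge 3$, with equality exactly when $W^1_\gamma$ is finite and reduced.

\begin{theorem}\label{thmTheta}
Let $C$ be any curve, and let $F$ be generic of rank $r\ge 2$ and degree $0$. Consider the following statements.
\begin{enumerate}[(a)]
\item $\cV_\bullet(F)$ is generic determinantal at every point of $\pic^{g-1}(C)$.
\item $\Theta_F$ is at each of its points \'etale locally isomorphic with its tangent cone.
\item $g\le 2r\gamma+1-\delta$.
\end{enumerate}
Then {\rm (a)} $\Rightarrow$ {\rm (b)} $\Rightarrow$ {\rm (c)}. If $g\le r^2-2$ or $g\ge 4\gamma^2-2$, the three statements are equivalent.
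\end{theorem}

So the answer is complete, in all ranks $r\ge 2$, for every curve of genus at least $4\gamma^2-2$. For example, in large genus (c) reads $g\le 6r-2$ for trigonal curves and $g\le 8r-4$ for bielliptic curves. For all curves of a given genus at once, no restriction is needed:

\begin{theorem}\label{thmAll}
Let $g,r\ge 2$. If $g\le 4r-2$, then {\rm (a)} and {\rm (b)} hold for every curve of genus $g$. If $g\ge 4r-1$, both fail for every hyperelliptic curve of genus $g$.
\end{theorem}

The second half contrasts with the case $r=1$, where hyperelliptic curves of all genera satisfy (b) by Budur-Doan \cite{BD2}.

In other degrees, linear series of higher dimension also matter. Let $d_s$ be the least degree of a line bundle on $C$ with $s+1$ independent sections, so that $d_1=\gamma$. Put
$$
\lambda_s:=\frac{s+1}{s}\,d_s,\qquad \lambda:=\min_{s\ge 1}\lambda_s .
$$
Then $\gamma<\lambda\le 2\gamma$. For example, $\lambda=4$ for hyperelliptic curves and $\lambda\ge g+2$ for generic curves.

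\begin{theorem}\label{thmTw}
Let $C$ be any curve, and let $F$ be generic of rank $r\ge 1$ and of any fixed degree.
\begin{enumerate}[(i)]
\item Suppose that $g\le 4r-2$, or that $g\le (r-1)\lambda$ and $g<r^2+2r$. Then for all $d$ and all $L\in\pic^d(C)$, the map $\pi_{L,F}$ is injective and $\cV_\bullet(F)$ is generic determinantal at $L$.
\item Suppose that $g>r\lambda-2$ and $\deg F\equiv 1-g \pmod r$. Then both conclusions fail for some $L$.
\end{enumerate}
\end{theorem}

For a given curve, at most one of the ranks $r$ with $g<r^2+2r$ lies between the bounds in (i) and (ii).

Whenever (a) or Theorem \ref{thmTw} (i) applies, the results of \cite[Thm. 1.6 (i)--(vii)]{Bu} hold at all points, with no hypothesis on Petri maps. In particular, for $l\le l'$, the non-empty loci $\cV_k(F)$ have the expected dimension and rational singularities, the Brill-Noether stratification is Whitney, and blowing up its strata in order of increasing dimension gives a log resolution. Also, $\Theta_F$ satisfies the monodromy conjecture.

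The positive results come from the next theorem. It shows that for untwisted loci of rank $n$, on any curve, the hypothesis of Theorem \ref{thmBu} can only fail in large codimension.

\begin{theorem}\label{thmCodim}
Let $C$ be any curve, and let $c$ be the codimension in $\cM_{n,d}$ of an irreducible component of
$$
Z_{n,d}:=\{E\in\cM_{n,d}\mid \pi_E\text{ is not injective}\}.
$$
Then:
\begin{enumerate}[(i)]
\item $c\ge 4n-1$.
\item $c>(n-1)\lambda$ or $c\ge n^2+2n$.
\item If $d=n(g-1)$, then $c\ge\min\{2n\gamma+2-\delta,\ n^2-1\}$.
\end{enumerate}
\end{theorem}

For $n\ge 2$, the bound (i) is attained on hyperelliptic curves of genus $4n-1$, and (iii) is attained whenever $g=2n\gamma+2-\delta\le n^2-1$, see \ref{subSharp}.

A quadratic restriction in Theorem \ref{thmTheta} is unavoidable. For every $r\ge 3$, Example \ref{exK3} gives a curve of genus less than $144r^2$ which satisfies (c) but not (a). We do not know whether the condition $g<r^2+2r$ can be dropped from Theorem \ref{thmTw} (i). Dropping it would recover the theorem of \cite{Te} for all $r\ge 2$, which our results do only for $g<r^2+2r$.

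The closest earlier result is that of \cite{Te}, proved by degenerating the curve. Brivio \cite{Br} showed that on a Petri curve the singular locus of a generic $\Theta_F$ has dimension $g-4$. Hitching-Hoff-Newstead \cite{HHN} constructed generically smooth components of twisted Brill-Noether loci. For Martens-type bounds on the dimension of the untwisted loci on arbitrary curves, see \cite{ABH}. Several ingredients below are also known. Counting bundles through the subsheaves generated by their sections is a standard method, and pencils are a known source of Petri relations in higher rank, see the survey \cite{GT}. The number $2r\gamma-1$ is the expected codimension of the splitting type $(1,-1,\ldots,-1,-3)$ of rank $r\gamma$ on $\bP^1$, in the sense of \cite{Lar}. The way we tell a theta divisor from its tangent cone follows a remark of Schnell on genus $4$, recorded in \cite[\S 4]{BD1}.

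\subs{Organization.}
In Section \ref{secPetri} we reduce generic twists to the untwisted case, and attach two globally generated bundles to a Petri relation. Section \ref{secCount} contains two parameter counts, from which Theorem \ref{thmCodim} is deduced in Section \ref{secCodim}. In Section \ref{secPencil} we find points where $\Theta_F$ differs from its tangent cone. The remaining theorems are proved in Section \ref{secProofs}.

\subs{Notation.}
We write $E^\dagger=E^\vee\otimes\omega_C$, and $W^s_e\subset\pic^e(C)$ for the locus where $h^0\ge s+1$. Generic means in a dense Zariski open subset of the moduli space, which may depend on $C$. Dimensions of stacks count automorphisms negatively. Thus the stack of stable bundles of rank $n$ and degree $d$ has dimension $n^2(g-1)$. The coefficient of $t^k$ in a series $f$ is $[t^k]f$.

\section{Petri relations}\label{secPetri}

\subs{The local matrix.}\label{subMatrix}
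We recall some standard facts, see \cite[IV.3--4]{ACGH}, \cite{CT}. \'Etale locally around $E\in\cM_{n,d}$ there is an $l'\times l$ matrix $\Phi$ of functions vanishing at $E$ whose kernel and cokernel at a point $E'$ are $\HH^0(E'\otimes F)$ and $\HH^1(E'\otimes F)$. Its minors define the schemes $\cV_k(F)$. The map
$$
T_{E'}\cM_{n,d}\to\Hom(\ker\Phi(E'),\coker\Phi(E'))
$$
induced by $d\Phi$ is dual to $\pi_{E',F}$.

So $\pi_{E,F}$ is injective exactly when $\Phi$ is a submersion at $E$, and then $\pi_{E',F}$ is injective for $E'$ near $E$. In particular $Z_{n,d}$ is closed. It also follows that if $h^0$ is constant on a smooth locally closed $\Sigma\subset\cM_{n,d}$, then the image of $\pi_E$ lies in the conormal space of $\Sigma$ at every $E\in\Sigma$.

\begin{lemma}\label{lemTwist}
For generic $F\in\cM_{r,f}$ and all $d$:
\begin{enumerate}[(i)]
\item $\ker\pi_{L,F}=\ker\pi_{L\otimes F}$ for every $L\in\pic^d(C)$.
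\item The set of $L\in\pic^d(C)$ with $\pi_{L,F}$ not injective has codimension at least $\codim Z_{r,f+rd}$. In particular it is empty if this number exceeds $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many $d$ matter, since $h^0h^1=0$ for stable bundles of slope outside $[0,2g-2]$. Fix $d$. The tensor product map $\mu:\pic^d(C)\times\cM_{r,f}\to\cM_{r,f+rd}$ is a trivial fibration. Partition its target into finitely many smooth locally closed subvarieties $\Sigma$ with $h^0$ constant on each, so that $Z_{r,f+rd}$ is a union of some of them.

By generic smoothness of the projections $\mu^{-1}(\Sigma)\to\cM_{r,f}$, the map $L\mapsto L\otimes F$ is transverse to all $\Sigma$ for generic $F$. With $E=L\otimes F$, its differential is dual to the trace $\HH^0(E\otimes E^\dagger)\to\HH^0(\omega_C)$. So the trace is injective on the conormal space of $\Sigma$, and hence on the image of $\pi_E$. Since $\pi_{L,F}$ is $\pi_E$ followed by the trace, (i) holds. Part (ii) follows from (i) and transversality.
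\end{proof}

\subs{Minimal relations.}\label{subRel}
Suppose that $\pi_E$ is not injective. Choose a non-zero element
$$
\xi=\sum_{i=1}^m v_i\otimes w_i\ \in\ \ker\pi_E\ \subset\ \HH^0(E)\otimes\HH^0(E^\dagger)
$$
with $m$ minimal. Then the $v_i$ are linearly independent, and so are the $w_i$. Let $G\subset E$ and $G'\subset E^\dagger$ be the subsheaves that they generate, of ranks $a\ge 1$ and $b\ge 1$.

\begin{lemma}\label{lemRel}
With this notation:
\begin{enumerate}[(i)]
\item $m^2-1\le\rank\pi_E$.
\item $a+b\le m$, and $\HH^0(G^\vee)=\HH^0(G'^\vee)=0$.
\item If $a=1$ and $m=b+1$, then $G\simeq\det G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every two-dimensional space of $m\times m$ matrices contains a non-zero singular matrix. By minimality of $m$, the kernel of $\pi_E$ therefore meets $\langle v_i\rangle\otimes\langle w_i\rangle$ in a line.

(ii) Since $G\otimes G'$ injects into $E\otimes E^\dagger$, we have $\sum v_i\otimes w_i=0$ in $\HH^0(G\otimes G')$. This says that the inclusion of a subbundle $G^\vee\to\cO_C^m$ and the surjection $\cO_C^m\to G'$ compose to zero. So $a+b\le m$. A non-zero map $G\to\cO_C$ would send the $v_i$ to constants $c_i$, not all zero, with $\sum c_iw_i=0$. This is impossible. The same applies to $G'$.

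(iii) In this case $0\to G^\vee\to\cO_C^m\to G'\to 0$ is exact.
\end{proof}

\section{Parameter counts}\label{secCount}

We first count the bundles $E$ for fixed $G$ and $G'$, and then count $G$ and $G'$.

\begin{lemma}\label{lemTriple}
Let $G,G'$ be bundles of ranks $a\ge 1$, $b\ge 0$ and degrees $e,e'$, with $a+b\le n$. Let $\cX$ be the stack of triples $(E,i,j)$, where $E$ is stable of rank $n$ and degree $d$, and $i:G\to E$, $j:G'\to E^\dagger$ are injective maps of sheaves. Put $\chi=d-n(g-1)$. Then
$$
\dim\cX\le n^2(g-1)-n(e+e')+(a-b)\chi+h^0(G\otimes G').
$$
\end{lemma}

\begin{proof}
Consider first a point at which $j(G')$ is a subbundle. The maps $i$ and $j$ extend along a first order deformation of $E$ exactly when its class lies in the kernel of the induced map
$$
\beta:\HH^1(\enmo E)\to\Ext^1(G,E)\oplus\Ext^1(G',E^\dagger).
$$
The extensions then form a torsor under $\Hom(G,E)\oplus\Hom(G',E^\dagger)$. So the local dimension of $\cX$ is at most
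\begin{align*}
&\dim\ker\beta+\dim\Hom(G,E)+\dim\Hom(G',E^\dagger)-h^0(\enmo E)\\
&\qquad =n^2(g-1)+\chi(G^\vee\otimes E)+\chi(G'^\vee\otimes E^\dagger)+\dim\coker\beta .
\end{align*}
The two Euler characteristics are $a\chi-ne$ and $-b\chi-ne'$. Up to signs, the Serre dual of $\beta$ is the sum of the inclusions
$$
\HH^0(G\otimes E^\dagger)\oplus\HH^0(E\otimes G')\to\HH^0(E\otimes E^\dagger).
$$
Since $G'$ is locally a direct summand of $E^\dagger$, the subsheaves $G\otimes E^\dagger$ and $E\otimes G'$ intersect in $G\otimes G'$. Hence $\dim\coker\beta=h^0(G\otimes G')$, which gives the bound at such points.

Now consider the locus where the torsion of $\coker j$ has length $t$. There $j$ extends to a subbundle $G''\subset E^\dagger$ containing $G'$ with colength $t$. The inclusions $G'\subset G''$ are parametrized by the scheme of length $t$ quotients of $G'^\vee$, of dimension $bt$. We have $\deg G''=e'+t$ and $h^0(G\otimes G'')\le h^0(G\otimes G')+at$. By the first case, this locus satisfies the stated bound with $(a+b-n)t\le 0$ added to the right side.
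\end{proof}

\subs{Linear series.}
By subtracting points, a line bundle of degree $e$ with $h^0=s+1\ge b+1\ge 2$ satisfies
\begin{equation}\label{eqSub}
e\ge d_b+s-b .
\end{equation}
In particular $d_b\ge\gamma+b-1$. By Clifford's theorem and Riemann-Roch, $d_b\ge 2b$ for $b\le g$, and $d_b=b+g$ for $b>g$.

A theorem of Fulton-Harris-Lazarsfeld \cite{FHL} says that if $\dim W^b_e\ge b+1$, then $W^b_{e-1}$ is non-empty of dimension at least $\dim W^b_e-(b+1)$. Since $W^b_{d_b-1}$ is empty, it follows that $\dim W^b_e\le (b+1)(e-d_b)+b$ for $e\ge d_b$. For $s\ge b$, subtracting a fixed effective divisor embeds $W^s_e$ into $W^b_{e-s+b}$. So a non-empty $W^s_e$ satisfies
\begin{equation}\label{eqFHL}
\dim W^s_e\le (b+1)(e-d_b-s+b)+b .
\end{equation}
Thus $\dim W^1_\gamma\le 1$. For $A\in W^1_\gamma$, (\ref{eqSub}) gives $h^0(A)=2$ and $h^0(A^2)\le\gamma+2$. Hence $\delta\le\gamma+3$.

\begin{lemma}\label{lemModuli}
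Let $1\le a\le b$ and $u\in\{a,b\}$. Consider the globally generated bundles $G$ of rank $u$ and degree $e$ with
$$
\HH^0(G^\vee)=0,\qquad h^0(G)\ge a+b,\qquad h^0(\det G)=s+1 .
$$
If there are any, then $h^0(G)\le u+s$ and $0\le s-b\le e-d_b$, and they form a stack of dimension at most
$$
(b+1)(e-d_b)-(b-u)(s-b)+b-1-(u+1)(a-1).
$$
\end{lemma}

\begin{proof}
General sections give an exact sequence
\begin{equation}\label{eqSerre}
0\to\cO_C^{u-1}\to G\to\det G\to 0,
\end{equation}
so $a+b\le h^0(G)\le u+s$. A general subspace $U\subset\HH^0(G)$ of dimension $u+1$ generates $G$. Dualizing the evaluation map gives
$$
0\to G^\vee\to U^\vee\otimes\cO_C\to\det G\to 0 .
$$
As $\HH^0(G^\vee)=0$, the space $U^\vee$ embeds in $\HH^0(\det G)$, so $s\ge u$. Therefore $s\ge\max\{u,a+b-u\}=b$, and $s-b\le e-d_b$ by (\ref{eqSub}).

The pair $(G,U)$ is recovered from the linear series $(\det G,U^\vee)$, and it has scalar automorphisms. So the stack of such pairs has dimension at most $\dim W^s_e+(u+1)(s-u)-1$. For fixed $G$, the subspace $U$ varies in a family of dimension at least $(u+1)(a+b-u-1)$. Subtract this number and apply (\ref{eqFHL}).
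\end{proof}

\section{Proof of Theorem \ref{thmCodim}}\label{secCodim}

\subs{Two inequalities.}
Let $Z$ be an irreducible component of $Z_{n,d}$, of codimension $c$, and put $\chi=d-n(g-1)$. For general $E\in Z$ we have $\rank\pi_E\le c$ by \ref{subMatrix}. A minimal relation for $E$ as in \ref{subRel} determines the integers $m,a,b$ and
$$
e=\deg G,\quad e'=\deg G',\quad s=h^0(\det G)-1,\quad s'=h^0(\det G')-1,\quad h=h^0(G\otimes G').
$$
Each set of values occurs on a constructible subset of $Z$. We fix values that occur on a dense subset. The theorem is invariant under $E\mapsto E^\dagger$, so we may assume $a\le b$.

By Lemma \ref{lemRel} we have $c\ge m^2-1$. If $m>n$, then $c\ge n^2+2n\ge 4n-1$, and all three parts hold. From now on,
$$
a+b\le m\le n .
$$

Let $p$, $p'$, $q$ be the stack dimensions of the constructible sets of bundles $G$, bundles $G'$, and pairs $(G,G')$ that occur. Then $q\le p+p'$. Put $x=e-d_b$ and $x'=e'-d_b$. Lemma \ref{lemModuli} gives $0\le s-b\le x$, $0\le s'-b\le x'$, and
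\begin{equation}\label{eqP}
p\le (b+1)x-(b-a)(s-b)+b-a^2,\qquad p'\le (b+1)x'+2b-a-ab .
\end{equation}

Let $(G,G')$ vary among these pairs, and consider the stack of all $(G,G',E,i,j)$ as in Lemma \ref{lemTriple}. It is representable over the stack of stable bundles, because $i$ and $j$ are injective. Its image contains a dense constructible subset of $Z$. So its dimension is at least $n^2(g-1)-c$. The same holds for the stack of all $(G,E,i)$. Lemma \ref{lemTriple}, applied first with the zero bundle in place of $G'$ and then with $G'$, gives
\begin{align}
c&\ge ne-a\chi-p,\label{eqOne}\\
c&\ge n(e+e')+(b-a)\chi-h-q.\label{eqTwo}
\end{align}

\subs{Proof of (ii).}
Adding (\ref{eqOne}) and (\ref{eqTwo}) with weights $1-a/b$ and $a/b$ eliminates $\chi$:
\begin{equation}\label{eqMix}
c\ge ne+\frac ab\,(ne'-h-q)-\Bigl(1-\frac ab\Bigr)p .
\end{equation}
The bundle $G\otimes G'$ is globally generated. It is a subsheaf of $E\otimes E^\dagger$, which is semistable of slope $2g-2$. So its Harder-Narasimhan factors have slopes in $[0,2g-2]$. Each of them satisfies Clifford's inequality $h^0\le\rank+\frac12\deg$, by \cite[Thm. 2.1]{BGN}. Thus
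$$
h\le ab+\tfrac12(be+ae').
$$
Substituting this, $q\le p+p'$, and (\ref{eqP}) into (\ref{eqMix}), we obtain
\begin{equation}\label{eqGen}
c\ge\Bigl(n-\frac a2\Bigr)\frac{a+b}{b}\,d_b+\Bigl(n-\frac a2-b-1\Bigr)\Bigl(x+\frac abx'\Bigr)-b+a^2-2a+\frac{a^2}{b}.
\end{equation}
The factor $n-a/2-b-1$ is non-negative if $a\ge 2$ or $m\ge b+2$. Also,
$$
\Bigl(n-\frac a2\Bigr)(a+b)-\Bigl(n-\frac12\Bigr)(1+b)=(a-1)\Bigl(n-\frac{a+b+1}{2}\Bigr)\ge 0 .
$$
In the remaining case, $a=1$ and $m=b+1$, we have $G\simeq\det G'$. So $e=e'$ and $q\le p'-1$, where the $-1$ comes from the automorphisms of $G$. Then (\ref{eqMix}) gives
\begin{equation}\label{eqSpec}
c\ge\Bigl(n-\frac12\Bigr)\lambda_b+\frac{b+1}{b}\Bigl(n-b-\frac12\Bigr)x-b+\frac1b .
\end{equation}
In all cases, therefore,
\begin{equation}\label{eqMain}
c>\Bigl(n-\frac12\Bigr)\lambda_b-(b+1).
\end{equation}

If $b\le g$, then $\lambda_b\ge 2(b+1)$, so $c>(n-1)\lambda_b\ge(n-1)\lambda$. If $b>g$, then $\lambda_b>b+g+1\ge 6$, while $\lambda\le 2\gamma\le g+3$. Since $n\ge 2$,
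$$
\Bigl(n-\frac12\Bigr)\lambda_b-(n-1)\lambda\ge\frac12\lambda_b+(\lambda_b-\lambda)\ge 3+(b-2),
$$
and again $c>(n-1)\lambda$.

\subs{Proof of (i).}
If $\lambda_b\ge 6$, then (\ref{eqMain}) gives $c>6n-4-b\ge 4n-2$. Otherwise, by the lower bounds on $\lambda_b$ just used, $a=b=1$ and $\gamma=2$. There are three cases.
\begin{itemize}
\item If $m\ge 3$, then $n\ge 3$ and $e,e'\ge d_2\ge 4$. So (\ref{eqGen}) gives $c\ge 4n-3+4(n-5/2)\ge 4n-1$.
\item If $m=2$ and $x\ge 1$, then (\ref{eqSpec}) gives $c\ge 4n-2+(2n-3)\ge 4n-1$.
\item If $m=2$ and $x=0$, then $G\simeq G'$ is the hyperelliptic pencil. So $h=3$ and $q=-2$, and (\ref{eqTwo}) gives $c\ge 4n-1$.
\end{itemize}

\subs{Proof of (iii).}
Now $\chi=0$. Assume for a contradiction that $c\le n^2-2$ and $c\le 2n\gamma+1-\delta$. Then $m\le n-1$ and $c\le 2n\gamma-2$. Part (i) gives $\gamma\ge 3$.

Suppose first that $m=2$ and $e=\gamma$. Then $G\simeq G'$ is a line bundle $A\in W^1_\gamma$ with $h^0(A^2)=h$. By the definition of $\delta$ we have $q\le\delta-h-2$. So (\ref{eqTwo}) gives $c\ge 2n\gamma+2-\delta$, a contradiction.

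To exclude the other cases we need a different bound on $h$. Use (\ref{eqSerre}) for $G'$ and then for $G$, and apply (\ref{eqSub}) to $\det G\otimes\det G'$:
\begin{align*}
h&\le (b-1)h^0(G)+(a-1)h^0(\det G')+h^0(\det G\otimes\det G')\\
&\le ab-1+(b-1)s+(a-1)s'+e+e'-\gamma+2 .
\end{align*}
By (\ref{eqP}),
$$
p+(b-1)(s-b)\le (a+b)x+b-a^2,\qquad p'+(a-1)(s'-b)\le (a+b)x'+2b-a-ab .
$$
Put $\kappa=n-1-a-b\ge 0$. Then (\ref{eqTwo}) gives
$$
c\ge 2(n-1)d_b+\kappa(x+x')+\gamma-1+a^2+a-ab-b^2-b .
$$
Since $d_b\ge\gamma+b-1$, we conclude that
$$
c\ge (2n-1)\gamma-2+X,\qquad X:=\kappa(x+x'+2b-2)+a(a-1)+b(a+b-3)+1\ge 0 .
$$

If $b\ge 2$, then $X\ge 2\kappa+2(a+b-3)+1=2n-7$. If $b=1$, then either $m\ge 3$, or $m=2$ and $e=e'>\gamma$. Either way $x,x'\ge 1$, so $X\ge 2n-6$. Now $c\le 2n\gamma-2$ gives $\gamma\ge X\ge 2n-7$. On the other hand, $c\le n^2-2$ gives $(2n-1)\gamma\le n^2$, hence $2\gamma\le n$. So $\gamma\ge 4\gamma-7$, which contradicts $\gamma\ge 3$. \hfill$\Box$

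\section{Pencils and non-conical points}\label{secPencil}

In this section $r\ge 2$ and
\begin{equation}\label{eqBig}
g\ge 2r\gamma+2-\delta .
\end{equation}
We first produce a Petri relation by a Chern class computation. Then we make it as simple as possible by deforming the bundle.

\begin{prop}\label{propExist}
For every bundle $F$ of rank $r$ and degree $0$, there are $A\in W^1_\gamma$ and $L\in\pic^{g-1}(C)$ such that $E=L\otimes F$ admits non-zero maps $A\to E$ and $A\to E^\dagger$.
\end{prop}

\begin{proof}
Let $J=\pic^{g-1-\gamma}(C)$ and $u=r\gamma$. Writing $L=N\otimes A$, we must find $N\in J$ and $A\in W^1_\gamma$ with
$$
\HH^0(F\otimes N)\ne 0\quad\text{and}\quad\HH^1(F\otimes N\otimes A^2)\ne 0 .
$$
Suppose that there are none. Since $\dim W^1_\gamma\le 1$, by (\ref{eqBig}) at least one of the following holds.
\begin{enumerate}[(I)]
\item There is a point $S=\{A\}$ of $W^1_\gamma$ such that $h=h^0(A^2)$ satisfies $g\ge 2u+2-h$.
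\item There is an irreducible closed curve in $W^1_\gamma$, with normalization $S$, on which the generic value $h$ of $h^0(A^2)$ satisfies $g=2u+1-h$.
\end{enumerate}
In case (I) let $B\subset J$ be an irreducible closed subvariety of dimension $q=2u+2-h$. In case (II) let $B=J$. Put $k=u+1-h$. Then $k\ge 1$, as $h\le\gamma+2\le u$, and $\dim(B\times S)=u+1+k$.

Take Poincar\'e bundles $\cN$ on $C\times J$ and $\cA$ on $C\times S$, trivial along a fixed point of $C$. Let $\rho$ denote projection along $C$. Let $\theta$ be the theta class of $J$, and let $\theta_+$ be the pullback of the theta class under $(N,A)\mapsto N\otimes A^2$. By Grothendieck-Riemann-Roch, as in \cite[VIII.2]{ACGH}, the complexes
$$
R_-=R\rho_*(F\otimes\cN),\qquad R_+=R\rho_*(F\otimes\cN\otimes\cA^2)
$$
have ranks $-u$ and $u$, and total Chern classes $e^{-r\theta}$ and $e^{-r\theta_+}$ in cohomology.

Represent $R_-$ on $B\times S$ by a map of vector bundles $K^0\to K^1$. On the bundle $\bP(K^0)$ of lines, let $\nu=c_1(\cO(1))$, and let $Y$ be the zero scheme of $\cO(-1)\to K^1$. It parametrizes pairs $(N,A)$ together with a line in $\HH^0(F\otimes N)$. It carries a localized top Chern class $[Y]$ of dimension $k$ \cite[\S 14.1]{Fu}. By the projective bundle formula, the push-forward of $\nu^j\cap[Y]$ to $B\times S$ is
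\begin{equation}\label{eqPush}
c_{u+1+j}(K^1-K^0)=\frac{(r\theta)^{u+1+j}}{(u+1+j)!}.
\end{equation}

Let $\cU=\rho_*\cA^2$, a bundle of rank $h$ on $S$. For a reduced divisor $D$ of large degree, it is the kernel of the map of bundles
\begin{equation}\label{eqU}
\rho_*(\cA^2(D))\to\bigoplus_{z\in D}\cA^2|_{\{z\}\times S}.
\end{equation}
As $S$ is a point or a smooth curve, $\cU$ is a subbundle of the source. So its fiber at $A$ injects into $\HH^0(A^2)$.

By our assumption, $R_+$ restricts on $Y$ to a vector bundle of rank $u$. Multiplication of sections makes $\cU\otimes\cO(-1)$ a subbundle of it. The quotient has rank $k-1$, so its $k$-th Chern class vanishes:
\begin{equation}\label{eqVan}
\int_{[Y]}e^{-r\theta_+}\Bigl((1-\nu)^{-h}-c_1(\cU)(1-\nu)^{-h-1}\Bigr)=0 .
\end{equation}

In case (I), $\theta_+=\theta$ and $c_1(\cU)=0$. By (\ref{eqPush}), the left side of (\ref{eqVan}) is
$$
\int_B\frac{(r\theta)^q}{q!}\cdot\sum_{i=0}^k(-1)^i\binom qi\,[t^{k-i}](1-t)^{-h}=\int_B\frac{(r\theta)^q}{q!}\cdot[t^k](1-t)^{2k}.
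$$
This is non-zero, a contradiction.

In case (II), let $\tau>0$ be the degree of $\theta_+$ on $\{N\}\times S$. By the K\"unneth decomposition on $J\times S$ we have $(\theta_+-\theta)^3=0$. So $\int\theta_+^i\theta^{g+1-i}$ is a polynomial in $i$ of degree at most two. It vanishes for $i=0$ and $i=g+1$, and equals $\tau\, g!$ for $i=1$. Hence
$$
\int_{J\times S}\frac{\theta_+^i\,\theta^{g+1-i}}{i!\,(g+1-i)!}=\tau\binom{g-1}{i-1}.
$$
By (\ref{eqPush}), the left side of (\ref{eqVan}) is
$$
r^{g+1}\tau\sum_{i=1}^k(-1)^i\binom{g-1}{i-1}[t^{k-i}](1-t)^{-h}
-r^g\deg\cU\sum_{i=0}^{k-1}(-1)^i\binom gi[t^{k-1-i}](1-t)^{-h-1}.
$$
Since $g-1-h=2k-2$, this equals
$$
-r^g\,(r\tau+\deg\cU)\,[t^{k-1}](1-t)^{2k-2}.
$$
The source of (\ref{eqU}) has degree $-\tau$. The image lies in a sum of line bundles of degree zero, so it has degree at most zero. Thus $\deg\cU\ge-\tau$. As $r\ge 2$, we get $r\tau+\deg\cU>0$, which again contradicts (\ref{eqVan}).
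\end{proof}

\begin{prop}\label{propCone}
For generic $F$ of rank $r$ and degree $0$, there is a point of $\Theta_F$ at which the tangent cone is a quadric of rank three.
\end{prop}

\begin{proof}
Let $\cY$ be the finite type stack of quadruples $(A,E,i,j)$, where $A\in W^1_\gamma$, the bundle $E$ is stable of rank $r$ and degree $r(g-1)$, and $i:A\to E$, $j:A\to E^\dagger$ are non-zero. By Proposition \ref{propExist}, the map $\cY\times\pic^{g-1}(C)\to\cM_{r,0}$ given by $E\otimes L^{-1}$ is surjective. Choose an irreducible component of $\cY$ on which it is dominant. In it, choose a dense open subset $\cY^\circ$ meeting no other component, on which $h^0(E)$ and the numbers of zeros of $i$ and of $j$ are constant. Then $\cY^\circ$ is open in $\cY$, so these three numbers do not change under small deformations of a point of $\cY^\circ$.

For generic $F$ there are $L$ and $(A,E,i,j)\in\cY^\circ$ with $E=L\otimes F$. Let $\sigma:A^2\to\omega_C$ be the contraction of $i$ and $j$. If $\sigma=0$, then $\pi_{L,F}$ kills a non-zero decomposable tensor. As $\pi_E$ does not, this contradicts Lemma \ref{lemTwist} (i). So $\sigma\ne 0$. Let $P\subset E$ be the subbundle of rank $r-1\ge 1$ annihilated by $j$. Over the open set $C^\circ$ where $\sigma$ does not vanish, $E=A\oplus P$.

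\smallskip
{\it The maps $i$ and $j$ have no zeros.} By symmetry it suffices to treat $i$. Suppose that $i$ vanishes at $y\in C$. Trivialize $A$ and $\omega_C$ near $y$, so that $i$ is an element of the stalk $E_y$, $j$ is a linear form on $E_y$, and $\sigma=j(i)$. Choose $v\in P_y$ not vanishing at $y$. For $t\in\bC$, the formula
$$
\phi_t(\eta)=\eta+t\,\frac{j(\eta)}{\sigma}\,v
$$
defines a unipotent automorphism of the generic fiber of $E$. Let $E_t$ be the bundle that agrees with $E$ away from $y$ and has stalk $\phi_t^{-1}(E_y)$ at $y$. These bundles form a family with $E_0=E$. Since $\phi_t(i)=i+tv$ and $j\circ\phi_t^{-1}=j$, the maps $i$ and $j$ are regular for all $E_t$. For $t\ne 0$ the zero of $i$ at $y$ disappears, and the other zeros are unchanged. This contradicts the choice of $\cY^\circ$.

\smallskip
{\it We have $h^0(E)=2$.} Suppose that $l=h^0(E)=h^0(E^\dagger)>2$. Since $h^0(A)=2$, there are $v\in\HH^0(E)$ and $w\in\HH^0(E^\dagger)$ not contained in the subbundles $i(A)$ and $j(A)$. Then $v$ has a non-zero component in $P$, and $w$ is non-zero on $P$. After shrinking $C^\circ$, choose over it a splitting $P=P_1\oplus P_2$ with $P_1$ of rank one, such that $v$ has a non-zero component in $P_1$ and $w$ is non-zero on $P_1$.

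For $y,z\in C^\circ$, let $E_{y,z}$ be obtained from $E$ by replacing $P_1$ with $P_1(z-y)$. The maps $i$ and $j$ persist, and $E_{y,y}=E$. So the resulting quadruple lies in $\cY^\circ$ for general $(y,z)$. Let $E'$ be the common subsheaf of $E$ and $E_{y,z}$ obtained by using $P_1(-y)$. For general $y$ it does not contain $v$, so $h^0(E')=l-1$ and $h^0(E'^\dagger)=l$. For general $z$, the section $w$ of $E'^\dagger$ is not a section of $E_{y,z}^\dagger\subset E'^\dagger$. Thus $h^0(E_{y,z})=h^0(E_{y,z}^\dagger)=l-1$, a contradiction.

\smallskip
It follows that $\pi_{L,F}$ is the composition
$$
\HH^0(A)\otimes\HH^0(A)\to\HH^0(A^2)\xrightarrow{\ \sigma\ }\HH^0(\omega_C).
$$
So the linear part of the matrix $\Phi$ of \ref{subMatrix} is $\bigl(\begin{smallmatrix}x_1&x_2\\ x_2&x_3\end{smallmatrix}\bigr)$, with $x_1,x_2,x_3$ linearly independent. The lowest order term of $\det\Phi$ is $x_1x_3-x_2^2$.
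\end{proof}

\section{Proofs of Theorems \ref{thmTheta}, \ref{thmAll}, and \ref{thmTw}}\label{secProofs}

\subs{Proof of Theorem \ref{thmTw}.}\label{subTw}
(i) By Theorem \ref{thmCodim} (i) and (ii), every component of every $Z_{r,d}$ has codimension greater than $g$. Apply Lemma \ref{lemTwist} (ii) and Theorem \ref{thmBu}.

(ii) By \cite{MS}, a bundle of rank $r$ and degree $f$ has a line subbundle of degree at least $(f-(r-1)g)/r$. So a bundle with Euler characteristic $1-g$ has an invertible subsheaf of degree zero. Hence, if $M$ is a line bundle and $d$ is such that $\chi(L\otimes F)=r\deg M+1-g$ for $L\in\pic^d(C)$, then $M$ embeds in $L\otimes F$ for some $L\in\pic^d(C)$.

Choose $s$ with $\lambda=\lambda_s$, and take $M\in W^s_{d_s}$. The congruence on $\deg F$ ensures that a suitable $d$ exists. At the resulting point $L$ we have $l\ge s+1$ and $l'\ge s+g-rd_s$. So
$$
ll'\ge (s+1)(s+g-rd_s)=g+s(s+1+g-r\lambda)>g .
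$$
Both conclusions of (i) require $ll'\le g$. \hfill$\Box$

\subs{Proof of Theorem \ref{thmTheta}.}
The determinant is homogeneous, so (a) implies (b).

Suppose that (c) fails. By Proposition \ref{propCone}, some tangent cone of $\Theta_F$ has a singular locus of dimension $g-3$. We claim that the singular locus of the scheme $\Theta_F$ has dimension at most $g-4$. On the open set where $\pi_{L,F}$ is injective, this follows from Theorem \ref{thmBu}, because a generic determinant is singular only along the matrices of corank at least two. The complement has codimension at least $4r-1\ge 7$, by Lemma \ref{lemTwist} (ii) and Theorem \ref{thmCodim} (i). This proves the claim, so (b) fails.

Finally, suppose that (c) holds, so that $g+2\le 2r\gamma$. If $g+2\ge 4\gamma^2$, then $2\gamma\le r$, and hence $g+2\le r^2$. Thus $g\le r^2-2$ under either hypothesis. By Theorem \ref{thmCodim} (iii), every component of $Z_{r,r(g-1)}$ has codimension greater than $g$. Lemma \ref{lemTwist} (ii) and Theorem \ref{thmBu} give (a). \hfill$\Box$

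\subs{Proof of Theorem \ref{thmAll}.}
The first half is contained in Theorem \ref{thmTw} (i). A hyperelliptic curve has $\gamma=2$ and $\delta=3$, so (c) reads $g\le 4r-2$. The second half then follows from Theorem \ref{thmTheta}. \hfill$\Box$

\subs{Sharpness.}\label{subSharp}
Let $n\ge 2$ and $g=2n\gamma+2-\delta$. Then (a) fails for $r=n$. By Lemma \ref{lemTwist} (ii) and Theorem \ref{thmBu}, some component of $Z_{n,n(g-1)}$ has codimension at most $g$. This gives the cases of equality stated after Theorem \ref{thmCodim}.

\begin{example}\label{exK3}
Let $r\ge 3$ and $k=12r-3$. We construct a curve of genus $g=12rk+1<144r^2$ which satisfies (c) but not (a).

Take a K3 surface whose Picard group is generated by an ample class $H$ with $H^2=2k$. A smooth curve $C_0\in|3H|$ has genus $g_0=9k+1$. Its gonality is at least $4k$, by the following standard argument. A base point free pencil of degree $e<4k$ gives a Lazarsfeld bundle $V$ on the surface \cite{Laz}. It has rank two, $c_1=3H$, $c_2=e$, and $\HH^0(V^\vee)=0$, and it is generically globally generated. Since $c_1^2>4c_2$, Bogomolov's theorem gives an exact sequence
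$$
0\to\cO((3-j)H)\to V\to I(jH)\to 0
$$
with $j\le 1$, where $I$ is an ideal of finite colength. The last two properties of $V$ force $j=1$. So $e\ge 2H^2=4k$, a contradiction.

Let $C$ be a double cover of $C_0$ of genus $g$. By the Castelnuovo-Severi inequality, a map $C\to\bP^1$ that does not factor through $C_0$ has degree at least $g-2g_0+1=(12r-18)k$. Hence $\gamma\ge 8k$. As $\delta\le\gamma+3$,
$$
2r\gamma+1-\delta\ge 8k(2r-1)-2\ge g,
$$
so (c) holds.

The pullback $M$ of $H$ to $C$ has degree $12k$ and $h^0(M)\ge k+2$. Since $r\deg M+1-g=0$, it embeds in $L\otimes F$ for some $L\in\pic^{g-1}(C)$, by \ref{subTw}. At this point $ll'\ge(k+2)^2>g$, so (a) fails.
\end{example}

\end{document}
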